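\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title[Irreducible parameter ideals]{A short proof of the
Marley--Rogers--Sakurai criterion for Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marley, Rogers and Sakurai attached to each Noetherian local ring
$(R,m)$ an integer $\ell$ such that $R$ is Gorenstein precisely when
$m^{\ell}$ contains an irreducible parameter ideal. We give a short
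proof of their theorem, with the same $\ell$. It rests on the
universal property of $\Ext$ and on Nakayama's lemma, applied to a
chain of annihilators.
\end{abstract}

\maketitle

\section{Introduction}

Among Cohen-Macaulay local rings, the Gorenstein ones are those that
have an irreducible \emph{parameter ideal}, that is, an irreducible
ideal generated by a system of parameters. Northcott and Rees
\cite[Theorem 1]{NR} showed that the Cohen-Macaulay hypothesis can be
dropped when all parameter ideals are irreducible. One irreducible
parameter ideal is not enough, as the ideal $(y)$ of
$\mathbb Q[[x,y]]/(x^2,xy)$ shows. Marley, Rogers and Sakurai
\cite{MRS}, from whom we take this example, proved that one is enough
if it lies sufficiently deep in the maximal ideal:

\medskip
\noindent {\bf Theorem:} {\it For every Noetherian local ring $(R,m)$
there is an integer $\ell$ with the following property: $R$ is
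Gorenstein if and only if $m^{\ell}$ contains an irreducible parameter
ideal.}
\medskip

Their value of $\ell$ is the integer $\ell_d(R)$, where $d=\dim R$,
from which on the natural maps $\Ext^d_R(R/m^t,R)\to\HH^d_m(R)$ are
surjective on socles. In this note we give a short proof of the
theorem with this value of $\ell$ (Theorem~\ref{main}).

The proof in \cite{MRS} studies the map $\phi\colon R/q\to\HH^d_m(R)$
attached to a parameter ideal $q$, and its work lies in two results.
The first says that $R$ is Cohen-Macaulay if $\phi$ is injective. It
is proved in \cite[Proposition 2.3]{MRS} by nested inductions on limit
closures, using Krull's intersection theorem; see also
\cite[Theorem 5.2.3]{St} and \cite[Corollary 2.4]{CHL}. Ma, Singh and
Walther \cite[Theorem 3.1]{MSW} deduce it instead from a multiplicity
inequality of Ma, Quy and Smirnov \cite[Theorem 9]{MQS}. The second
result, due to Goto and Sakurai \cite[Lemma 3.12]{GSa}, says that
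$\phi$ is surjective on socles when $q\subseteq m^{\ell}$. Its proof in
\cite[Section 3]{MRS} builds a tower of free resolutions compatible
with a tower of Koszul complexes, and then compares several direct
limits. Later, Cuong, Quy and Truong \cite[Section 5]{CQT} extended the
theorem to modules, quoting both results, and Shultis and Thompson
\cite{ShT} gave upper bounds for $\ell$.

We keep the map $\phi$ and the outline of \cite{MRS}, and replace each
of the two long arguments by a few lines. For the first, we observe
that the annihilators of certain submodules of $\HH^d_m(R)$ are forced
by Nakayama's lemma to be the ideals $(x_1,\dots,x_i)$, and that these
submodules are visibly divisible by the next parameter
(Proposition~\ref{regular}). We have not seen this argument elsewhere,
although divisibility in top local cohomology has been related to
regular sequences before, for instance in \cite{Ta}. For the second, we
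only need that the map from $\Ext$ factors through $\phi$
(Proposition~\ref{factor}). Factorizations through Koszul cohomology
are well known: they underlie \cite[Lemma 3.12]{GSa}, occur in the
theory of Buchsbaum rings \cite{SV}, and are used in
\cite[Section 1]{MSW}. We obtain ours from the standard uniqueness
property of derived functors, with no resolution to construct. Limit
closures, multiplicities and towers of complexes do not appear, and
only textbook facts are quoted.

\section{Main Results}

In what follows $(R,m)$ is a commutative Noetherian local ring of
dimension $d$, the sequence $\mathbf x=x_1,\dots,x_d$ is a system of
parameters, and $q=(\mathbf x)$. For an $R$-module $M$ we write
$\soc M=(0:_M m)$ and $\Gamma_m(M)=\bigcup_t(0:_M m^t)$. The right
derived functors of $\Gamma_m$ are denoted by $\HH^i_m$.

\begin{remark}\label{facts}
We shall use the following standard facts.
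\begin{enumerate}[(a)]
\item $R$ is Gorenstein if and only if it is Cohen-Macaulay and some
(equivalently, every) parameter ideal is irreducible
\cite[Theorem 18.1]{Mat}.

\item $\HH^d_m(R)$ is Artinian and nonzero \cite[3.5.4 and 3.5.7]{BH}.
Thus its socle is finitely generated and nonzero.

\item Let $C=\bigotimes_{j=1}^d(R\to R_{x_j})$ be the \v Cech complex,
in degrees $0,\dots,d$. The equality $\HH^0(C\otimes -)=\Gamma_m$
extends to isomorphisms $\HH^i(C\otimes -)\cong\HH^i_m(-)$ that are
natural and commute with connecting maps (\cite[Theorem 3.5.6]{BH} and
its proof, or \cite[Section 5.1]{BS}). We treat these isomorphisms as
identifications.
\end{enumerate}
\end{remark}

By (c), $\HH^d_m(R)$ is a quotient of $R_{x_1\cdots x_d}$, and the class
$[f]$ of a fraction $f$ vanishes whenever the denominator of $f$ is a
monomial in $\mathbf x$ that omits some $x_j$. We therefore have a
homomorphism
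\[
\phi\colon R/q\longrightarrow\HH^d_m(R),\qquad
a+q\longmapsto\left[\frac{a}{x_1\cdots x_d}\right].
\]

\begin{proposition}\label{regular}
If $\phi$ is injective, then $\mathbf x$ is a regular sequence.
\end{proposition}

\begin{proof}
For $0\le i\le d$ let $q_i=(x_1,\dots,x_i)$, and let $N_i$ be the
submodule of $\HH^d_m(R)$ generated by the classes
\[
\left[\frac{1}{x_1\cdots x_i\,x_{i+1}^{n_{i+1}}\cdots x_d^{n_d}}\right],
\qquad n_{i+1},\dots,n_d\ge 1.
\]
Put $A_i=\Ann_R N_i$. Then $q_i\subseteq A_i$ and
$A_0\subseteq\dots\subseteq A_d$. Moreover $A_d=q_d$, because $\phi$ is
injective with image $N_d$. For $1\le i\le d$ the exponent of $x_i$ in
the generators of $N_{i-1}$ is unrestricted, so $x_iN_{i-1}=N_{i-1}$.
Hence
\begin{equation}\label{nzd}
x_ic\in A_{i-1}\quad\Longrightarrow\quad c\in A_{i-1}.
\end{equation}

Suppose that $A_i=q_i$ for some $i\ge1$. Every element of $A_{i-1}$
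then has the form $b+x_ic$ with $b\in q_{i-1}\subseteq A_{i-1}$, and
$c\in A_{i-1}$ by \eqref{nzd}. Thus $A_{i-1}=q_{i-1}+x_iA_{i-1}$, and
Nakayama's lemma gives $A_{i-1}=q_{i-1}$. By descending induction
$A_i=q_i$ for all $i$, and now \eqref{nzd} says that $\mathbf x$ is a
regular sequence.
\end{proof}

\begin{definition}\label{ell}
The inclusion $\Hom_R(R/m^t,-)\subseteq\Gamma_m$ induces maps on derived
functors. In particular it gives maps
\[
\varepsilon_t\colon\Ext^d_R(R/m^t,R)\longrightarrow\HH^d_m(R),
\]
which exhibit $\HH^d_m(R)$ as the direct limit of these $\Ext$ modules.
Since $m$ is finitely generated, $\soc$ commutes with direct limits.
So, by Remark~\ref{facts}(b), $\varepsilon_t$ is surjective on socles
for all large $t$. Following \cite{MRS}, we let $\ell_d(R)$ be the least
integer $\ell\ge0$ such that this holds for all $t\ge\ell$.
\end{definition}

The next statement is proved in Section~\ref{S:factor}.

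\begin{proposition}\label{factor}
If $q\subseteq m^t$, then $\varepsilon_t=\phi\psi$ for some $R$-linear
map $\psi\colon\Ext^d_R(R/m^t,R)\to R/q$.
\end{proposition}

\begin{theorem}[Marley--Rogers--Sakurai]\label{main}
Let $\ell=\ell_d(R)$, or more generally let $\ell$ be any integer such
that $\varepsilon_\ell$ does not vanish on $\soc\Ext^d_R(R/m^\ell,R)$.
Then $R$ is Gorenstein if and only if $m^\ell$ contains an irreducible
parameter ideal.
\end{theorem}

\begin{proof}
The integer $\ell_d(R)$ does satisfy the stated condition, because
$\soc\HH^d_m(R)\ne0$. Every power of $m$ contains a parameter ideal,
which is irreducible if $R$ is Gorenstein.

Conversely, let $q=(\mathbf x)\subseteq m^\ell$ be irreducible. Choose
$\xi\in\Ext^d_R(R/m^\ell,R)$ with $m\xi=0$ and
$\varepsilon_\ell(\xi)\neq0$, and put $s=\psi(\xi)\in R/q$, with $\psi$
as in Proposition~\ref{factor}. Then $ms=0$ and $\phi(s)\ne0$, so $Rs$
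is a simple module and $Rs\cap\ker\phi=0$. As $q$ is irreducible,
$\ker\phi=0$. Proposition~\ref{regular} shows that $R$ is
Cohen-Macaulay, and Remark~\ref{facts}(a) that it is Gorenstein.
\end{proof}

\begin{corollary}[\cite{MRS}]
The ring $R$ is Gorenstein precisely when there is an irreducible
parameter ideal inside $m^n$ for each $n$.
\end{corollary}

\begin{proof}
Necessity was noted in the preceding proof. For sufficiency, take
$n=\ell_d(R)$.
\end{proof}

\section{A Proof of Proposition~\ref{factor}}\label{S:factor}

Recall that a $\delta$-functor is a sequence of functors $(T^i)_{i\ge0}$
equipped with natural long exact sequences. All our functors go from
$R$-modules to $R$-modules. Derived functors are \emph{universal}: if
$F$ is left exact and $T$ is any $\delta$-functor, then each natural
transformation $F\to T^0$ extends to exactly one morphism of
$\delta$-functors $(R^iF)\to(T^i)$ \cite[Corollary III.1.4]{Ha}.

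\begin{proof}[Proof of Proposition~\ref{factor}]
Let $K=\bigotimes_{j=1}^d(R\xrightarrow{x_j}R)$ be the Koszul complex,
in degrees $0,\dots,d$. Map its $j$th factor to $(R\to R_{x_j})$ by $1$
in degree $0$ and by $1/x_j$ in degree $1$. The resulting chain map
$K\to C$ is the identity in degree $0$ and induces $\phi$ on
$\HH^d(K)=R/q$. Both complexes consist of flat modules, so we get a
morphism of $\delta$-functors
\[
\Phi\colon\HH^*(K\otimes-)\longrightarrow\HH^*(C\otimes-)=\HH^*_m(-).
\]
Since $q\subseteq m^t$, every $R$-module $M$ satisfies
\[
\Hom_R(R/m^t,M)=(0:_Mm^t)\subseteq(0:_Mq)=\HH^0(K\otimes M).
\]
By universality this inclusion extends to a morphism of
$\delta$-functors
\[
\Psi\colon\Ext^*_R(R/m^t,-)\longrightarrow\HH^*(K\otimes-).
\]
In degree $0$ the composite $\Phi\Psi$ is the inclusion
$\Hom_R(R/m^t,-)\subseteq\Gamma_m$. By uniqueness, $\Phi\Psi$ is
therefore the morphism of Definition~\ref{ell} in every degree.
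Evaluating at $R$ in degree $d$ gives $\phi\psi=\varepsilon_t$, where
$\psi=\Psi^d_R$.
\end{proof}

\end{document}
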